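\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\tp}[3]{\{#1,#2,#3\}}
\newcommand{\pf}{{\bf Proof}.}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title[Contractive projections and weight vectors]
{Contractive projections, operator spaces and weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neal and Russo proved that an atomic, contractively complemented subspace
of $B(H)$ can be mapped by a completely contractive isometry onto an
$\ell^\infty$-sum of Cartan factors of types 1 to 4 and of certain
Hilbertian operator spaces $H_n^k$. We give a short proof, with no
restriction on dimension. The case by case construction of matrix units is
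replaced by one lemma: a joint eigenvector of the support projections of a
grid generates a representation which depends only on the eigenvalues. The
same lemma yields their classification of atomic w$^*$-closed
$JW^*$-triples up to complete isometry.
\end{abstract}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

Arazy and Friedman \cite{AF} determined the contractive projections on the
compact operators on a separable Hilbert space. For a general
$C^*$-algebra, Friedman and Russo \cite[Theorem 2]{FR1} showed that the
range of a contractive projection is isometric to a $JC^*$-triple. When
the range is atomic, it is therefore isometric to an $\ell^\infty$-sum of
Cartan factors. Oikhberg and Rosenthal \cite{OR} asked whether, in finite
dimensions, the isometry can be chosen completely contractive. Neal and
Russo \cite[Theorem 2]{NR} proved that it can, for every atomic range, once
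a family of Hilbertian spaces $H_n^k$ is added to the list, and that the
addition is necessary.

The difficulty is that the Banach space structure records only the product
$ab^*c+cb^*a$, while the matrix norms depend on $ab^*c$. In
\cite[sections 3--7]{NR} the second product is recovered by building matrix
units out of a grid. Each type of factor has its own construction, and the
one for rank~1 involves a long determination of signs.

Several later papers return to this subject. Neal and Russo \cite{NR2}
identified $H_n^k$ with a space of creation operators, and Neal, Ricard and
Russo \cite{NRR} treated separable infinite dimensional Hilbertian triples
up to complete isometry. Bohle and Werner \cite{BW} computed the universal
ternary rings of operators of the finite dimensional Cartan factors, using
the grid calculations of \cite{NR}. The closest alternative to \cite{NR} is
the work of Bunce, Feely and Timoney \cite{BFT}, continued for Hilbert
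spaces in \cite{BT}. It describes the operator space structures of Cartan
factors of any dimension, with no assumption of w$^*$-continuity, by
developing a theory of universal ternary rings and of reversibility.

In this paper we prove the three theorems of \cite{NR} without constructing
matrix units or identifying any enveloping algebra. In a representation of
a factor of type 1, 2 or 3, the support projections of the standard grid
commute. A joint eigenvector thus has a {\it weight}, which is a pattern of
zeros and ones. A single commutator identity shows that the weight
determines the representation generated by the vector
(Lemma~\ref{lem:moments}). It remains to notice that each possible pattern
already occurs in the identity representation, in the transpose, or in an
exterior power. For a finite dimensional factor of rank~1, the hardest case
in \cite{NR}, this is immediate, since the exterior powers exhibit all
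patterns. Type 4 takes a few lines. The structural results that we quote
are listed in section 1. They are also the starting point of \cite{NR},
and none of them concerns the matrix norms of a $JC^*$-triple.

The argument for Lemma~\ref{lem:moments} is adapted from the classical
proof that a unitary highest weight module is determined by its highest
weight. Satake \cite{Satake} used highest weights for the related finite
dimensional problem of embedding a bounded symmetric domain in a Siegel
space. The commuting support projections and their products already play a
central part in \cite[section 5]{NR}. What is added here is the observation
that any joint eigenvector of these projections can serve as a highest
weight vector, in any dimension, and that this suffices for the theorems.

\section{Preliminaries}

An operator space $X\subset B(H)$ is {\it 1-mixed injective} if some
contractive projection on $B(H)$ has range $X$. It is {\it atomic} if it
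has a predual whose closed unit ball is the norm closed convex hull of its
extreme points. A {\it complete semi-isometry} of $X$ onto $Y$ is a
surjective linear isometry which is completely contractive; if there is
one, $X$ is {\it completely semi-isometric} to $Y$. We write $R_n$ and
$C_n$ for the spaces of rows and of columns of length $n$, $e_i$ for
standard basis vectors, $E_{ij}$ for matrix units and $x^t$ for the
transpose of $x$.

A {\it $JC^*$-triple} is a closed subspace of some $B(H,K)$ which is stable
under
\[
\tp{a}{b}{c}=\tfrac12(ab^*c+cb^*a),
\]
and a {\it $JW^*$-triple} is a $JC^*$-triple with a predual. By a {\it
representation} of a $JC^*$-triple we mean a linear map $\pi$ into some
$B(H_\pi,K_\pi)$ which preserves this product. An injective representation
is isometric \cite[Proposition 3.4]{Harris}.

Operators $a,b$ are {\it orthogonal} if $a^*b=0$ and $ba^*=0$. This is
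equivalent to $\tp{a}{a}{b}=0$, and so is preserved by representations.
Indeed, $aa^*b=-ba^*a$ implies $f(aa^*)b=bf(-a^*a)$ for continuous $f$, and
$f(t)=\max(t,0)$ gives $aa^*b=0$. The {\it rank} of a $JW^*$-triple is the
largest size of an orthogonal family of non-zero partial isometries in it.

\begin{lem}\label{lem:peirce}
Let $a$ be a partial isometry, $l=aa^*$ and $r=a^*a$. Suppose that
$2\tp{a}{a}{b}=\gamma b$ with $\gamma\in\{0,1,2\}$. Then $r$ commutes with
$b^*b$. If $\gamma=2$ then $br=b$, and if $\gamma\ne2$ then $a^*br=0$.
\end{lem}
\pf\
We have $lb+br=\gamma b$. Hence $b^*br=\gamma b^*b-b^*lb$ is self-adjoint,
which is the first assertion. Multiplication by $l$ on the left, or by $r$
on the right, gives $lbr=(\gamma-1)lb=(\gamma-1)br$. So $lbr=0$ if
$\gamma=1$, and $lb=br=\gamma b/2$ otherwise. Since $a^*=a^*l$, the lemma
follows. \qed

\medskip

The {\it Cartan factors} of types 1 to 4 are the following operator spaces,
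where the index sets have arbitrary cardinality.
\begin{enumerate}
\item[1.] $B(\ell^2(J),\ell^2(I))$.
\item[2.] $\{x\in B(\ell^2(I)):x^t=-x\}$, with $|I|\ge5$.
\item[3.] $\{x\in B(\ell^2(I)):x^t=x\}$, with $|I|\ge2$.
\item[4.] The {\it spin factors}: closed spans of $1$ and a family of at
least two self-adjoint operators $s_i$ with $s_is_j+s_js_i=2\delta_{ij}1$.
\end{enumerate}
The bounds on $|I|$ lose nothing up to triple isomorphism, because the
antisymmetric matrices of orders 2, 3 and 4 are isomorphic to $\CC$, to
$C_3$ and to a spin factor of dimension~6 (see \cite[section 4]{Loos}). The
factors of rank 1 are those of type 1 with $|I|=1$ or $|J|=1$. As
transposition is a triple isomorphism, each of these is isomorphic to a
space of columns $\ell^2(I)$.

We shall use three known results, the last one only for
Theorem~\ref{thm:3}.

\begin{description}
\item[(A)] If $P$ is a contractive projection on a $C^*$-algebra $A$, there
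are projections $p,q\in A^{**}$ such that $x\mapsto pxq$ is an isometry of
$P(A)$ onto a $JC^*$-subtriple of $A^{**}$ \cite[Theorem 2]{FR1}.
\item[(B)] Call a $JW^*$-triple {\it atomic} if it is the w$^*$-closed span
of its minimal partial isometries. This holds whenever its predual is the
closed span of the extreme points of the unit ball
\cite[Theorems 1 and 2]{FR2}. An atomic $JW^*$-triple is triple isomorphic
to an $\ell^\infty$-sum of Cartan factors of types 1 to 4
(\cite[Proposition 2]{FR3}; see also \cite{DF}, \cite{Horn}).
\item[(C)] The predual of a $JW^*$-triple is unique, and triple
isomorphisms between $JW^*$-triples are w$^*$-continuous \cite{BaT}.
\end{description}

In a $JW^*$-triple of rank 1 every non-zero partial isometry is minimal.
Such a triple is therefore atomic, and by (B) it is isomorphic to some
$\ell^2(I)$.

\section{Main Results and Reduction}

Let $\Lambda^k$ be the $k$-th exterior power of the Hilbert space $\CC^n$.
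For $1\le k\le n$ and $x\in\CC^n$ define
\[
\sigma_k(x):\Lambda^{k-1}\to\Lambda^k,\qquad \sigma_k(x)\omega=x\wedge\omega,
\]
and put $H_n^k=\sigma_k(\CC^n)$. We check in section 5 that these are the
spaces of \cite{NR}. The next three theorems carry the same numbers as in
that paper, and the second is the main one.

\begin{thm}\label{thm:1}
Each $H_n^k$ is 1-mixed injective and isometric to $\CC^n$. Moreover:
\begin{description}
\item[(a)] $H_n^k$ is a subtriple of the
$\binom nk\times\binom n{n-k+1}$ matrices.
\item[(b)] A $JW^*$-triple of rank 1 is completely semi-isometric to some
$H_n^k$ if it has finite dimension $n$, and to a row or column Hilbert
space otherwise.
\item[(c)] $H_n^1=C_n$ and $H_n^n=R_n$.
\item[(d)] If $1<k<n$, there is no complete semi-isometry of $H_n^k$ onto
$R_n$ or $C_n$.
\end{description}
\end{thm}

\begin{thm}\label{thm:2}
Every atomic 1-mixed injective operator space admits a complete
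semi-isometry onto an $\ell^\infty$-sum of Cartan factors of types 1 to 4
and spaces $H_n^k$.
\end{thm}

\begin{thm}\label{thm:3}
Suppose that the atomic $JW^*$-triple $Y$ is w$^*$-closed in a von Neumann
algebra.
\begin{description}
\item[(a)] If $Y$ is triple isomorphic to a Cartan factor of rank at least
2, it is completely isometric to a Cartan factor or to
$\{x\oplus x^t:x\in B(H,K)\}$ for some $H,K$.
\item[(b)] If $Y$ has rank 1 and finite dimension $n$, it is completely
isometric to
$\{\sigma_{k_1}(x)\oplus\cdots\oplus\sigma_{k_m}(x):x\in\CC^n\}$ for some
$k_1>\cdots>k_m$.
\item[(c)] In general there is a complete semi-isometry of $Y$ onto an
$\ell^\infty$-sum of Cartan factors and spaces listed in {\rm (a)} and
{\rm (b)}. There is a complete isometry onto such a sum if no summand of
$Y$ is infinite dimensional and of rank 1.
\end{description}
\end{thm}

Theorem~\ref{thm:2} reduces to the following statement about one factor,
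which is proved in sections 3 to 5. It contains Theorem~\ref{thm:1}(b).

\begin{prop}\label{prop:main}
Let $\pi:Z\to B(H)$ be an injective representation of a Cartan factor. Then
$\pi(Z)$ is completely semi-isometric to
\begin{description}
\item[(a)] $Z$ or $Z^t$, if $Z$ has type 1, 2 or 3 and rank at least 2;
\item[(b)] a spin factor, if $Z$ is a spin factor;
\item[(c)] some $H_n^k$, if $Z=\CC^n$;
\item[(d)] $Z$ or $Z^t$, if $Z=\ell^2(I)$ with $I$ infinite.
\end{description}
\end{prop}

{\bf Proof of Theorem~\ref{thm:2}.}
The map in (A) is completely contractive, so we may replace the given space
by a $JC^*$-triple $Y$, acting on some Hilbert space $H$. By (B) there is a
triple isomorphism $\pi:\bigoplus_\alpha Z_\alpha\to Y$, where the
$Z_\alpha$ are Cartan factors. Let $q_\alpha$ be the projection onto the
closed span of $\pi(Z_\alpha)^*H$. For $x=(x_\alpha)$, the operator
$\pi(x-x_\alpha)$ is orthogonal to $\pi(Z_\alpha)$, so
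$\pi(x)q_\alpha=\pi(x_\alpha)$. Let $T_\alpha$ be the complete
semi-isometry on $\pi(Z_\alpha)$ given by Proposition~\ref{prop:main}. Then
$y\mapsto(T_\alpha(yq_\alpha))_\alpha$ is an isometry of $Y$ onto the
$\ell^\infty$-sum of the ranges of the $T_\alpha$. It is completely
contractive because each coordinate is. \qed

\section{Weights of representations}

In this section $Z$ is a Cartan factor of type 1, 2 or 3. Put
$u_{ij}=E_{ij}$ in type 1. For $i\ne j$, put $u_{ij}=E_{ij}-E_{ji}$ in type
2 and $u_{ij}=E_{ij}+E_{ji}$ in type 3. In type 3 put also $u_{ii}=E_{ii}$.
The {\it grid} $\GG$ is the set of these partial isometries, where in type
2 we keep just one of $u_{ij}$ and $u_{ji}=-u_{ij}$. Its span $Z_0$
consists of the finitely supported matrices in $Z$, and so is stable under
the triple product. For $u,v\in\GG$,
\[
2\tp{u}{u}{v}=\gamma(u,v)\,v,
\]
where $\gamma(u_{ij},u_{kl})$ is $\delta_{ik}+\delta_{jl}$ in type 1, and
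$1_{\{i,j\}}(k)+1_{\{i,j\}}(l)$ in types 2 and 3. In particular,
\begin{equation}\label{eq:grid}
\gamma(u,v)=\gamma(v,u)=2\quad\mbox{only if}\quad u=v.
\end{equation}

Given a representation $\pi$ of $Z$, write
\[
D(x,y)=\pi(x)^*\pi(y),\qquad r_x=D(x,x).
\]
A {\it word} is a product $f=D(u_1,v_1)\cdots D(u_m,v_m)$ with $m\ge0$ and
$u_i,v_i\in\GG$. We write $f_\pi$ when the same word is evaluated in
several representations. By Lemma~\ref{lem:peirce} the projections $r_u$,
$u\in\GG$, generate a commutative $C^*$-algebra ${\mathcal A}_\pi$.

\begin{defn}
A {\it weight} of $\pi$ is a function $w:\GG\to\{0,1\}$ of the form
$w(u)=\chi(r_u)$, where $\chi$ is a non-zero character of
${\mathcal A}_\pi$. Thus $w\ne0$. A {\it vector of weight $w$} is a unit
vector $\xi\in H_\pi$ with $r_u\xi=w(u)\xi$ for all $u\in\GG$. It is {\it
cyclic} if the vectors $f\xi$ are total in $H_\pi$ and the vectors
$\pi(u)f\xi$ are total in $K_\pi$, as $f$ runs over the words and $u$ over
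$\GG$.
\end{defn}

An injective representation has at least one weight, since
${\mathcal A}_\pi\ne\{0\}$.

\begin{lem}\label{lem:moments}
If $\xi$ is a vector of weight $w$ and $f$ is a word, then
$(f_\pi\xi|\xi)$ depends only on $w$ and $f$, and not on $\pi$ or $\xi$.
\end{lem}
\pf\
We use induction on the length of $f$, the empty word giving the value 1.
Write $f=gD(u,v)$. If $u=v$, then $(f\xi|\xi)=w(u)(g\xi|\xi)$ and we are
done. So let $u\ne v$. Observe that
\begin{equation}\label{eq:kill}
D(u,v)\xi=0\quad\mbox{if}\quad w(v)=0,\quad\mbox{or if}\quad
w(u)=1\mbox{ and }\gamma(u,v)\ne2.
\end{equation}
In the first case $\pi(v)\xi=0$, and in the second
$D(u,v)\xi=D(u,v)r_u\xi=0$ by Lemma~\ref{lem:peirce}. If $(u,v)$ satisfies
one of these conditions, then $(f\xi|\xi)=0$. If not, then by
(\ref{eq:grid}) the pair $(v,u)$ satisfies one of them. In that case
$D(u,v)^*\xi=D(v,u)\xi=0$, and therefore
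\[
(f\xi|\xi)=([g,D(u,v)]\xi|\xi).
\]
Now for all $a,b,u,v\in Z$,
\begin{equation}\label{eq:comm}
[D(a,b),D(u,v)]=2D(a,\tp{b}{u}{v})-2D(\tp{a}{v}{u},b),
\end{equation}
because, with $\pi$ suppressed, the right side is
$a^*(bu^*v+vu^*b)-(u^*va^*+a^*vu^*)b$. Apply the Leibniz rule and
(\ref{eq:comm}), and expand the triple products in the basis $\GG$ of
$Z_0$. This expresses $[g,D(u,v)]$ as a linear combination of words shorter
than $f$, with coefficients that do not depend on $\pi$. The induction
hypothesis completes the proof. \qed

\medskip

We shall call a representation $\sigma$ of $Z$ a {\it model for $w$} if it
has a cyclic vector of weight $w$ and, in case $Z$ is infinite dimensional,
is the identity or the transposition.

\begin{lem}\label{lem:model}
Let $\sigma$ be a model for $w$.
\begin{description}
\item[(a)] If $\pi$ has a vector of weight $w$, there are isometries
$V:H_\sigma\to H_\pi$ and $W:K_\sigma\to K_\pi$ such that
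\begin{equation}\label{eq:inter}
\pi(u)V=W\sigma(u),\qquad \pi(u)^*W=V\sigma(u)^*\qquad(u\in\GG),
\end{equation}
and $\sigma(x)=W^*\pi(x)V$ for all $x\in Z$.
\item[(b)] If $w$ is a weight of an injective representation
$\pi:Z\to B(H)$, then the map $\pi(x)\mapsto\sigma(x)$ is completely
contractive.
\end{description}
\end{lem}
\pf\
(a) Let $\xi$ be the given vector and $\eta$ the cyclic vector of $\sigma$.
For words $f$ and $u\in\GG$, set
\[
Vf_\sigma\eta=f_\pi\xi,\qquad W\sigma(u)f_\sigma\eta=\pi(u)f_\pi\xi.
\]
If $f$ and $g$ are words, so are $g^*f$ and $g^*D(v,u)f$. By
Lemma~\ref{lem:moments}, both assignments therefore preserve inner
products, and they extend to isometries. The relations (\ref{eq:inter})
hold on the vectors $f_\sigma\eta$ and $\sigma(v)f_\sigma\eta$
respectively, hence everywhere. They give $\sigma(x)=W^*\pi(x)V$ for
$x\in Z_0$, which settles the finite dimensional case.

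Otherwise $\sigma$ is the identity or the transposition. Let $x\in Z$ and
$y=W^*\pi(x)V$. For $u\in\GG$ the matrix $\tp{u}{x}{u}$ lies in $Z_0$, so
(\ref{eq:inter}) gives
\[
\sigma(u)y^*\sigma(u)=W^*\pi(u)\pi(x)^*\pi(u)V
=\sigma(\tp{u}{x}{u})=\sigma(u)\sigma(x)^*\sigma(u).
\]
Thus $\sigma(u)\sigma(u)^*\,(y-\sigma(x))\,\sigma(u)^*\sigma(u)=0$. This
says that a $1\times1$ or $2\times2$ submatrix of $y-\sigma(x)$ vanishes.
As $u$ varies these submatrices cover every entry, so $y=\sigma(x)$.

(b) Extend the character which defines $w$ to a state of $B(H)$, and let
$\rho$ and $\xi$ be the GNS representation and vector of that state. The
projection $\rho(r_u)$ satisfies $(\rho(r_u)\xi|\xi)=w(u)\in\{0,1\}$, so
$\xi$ is a vector of weight $w$ for $\rho\circ\pi$. By (a),
$\sigma(x)=W^*\rho(\pi(x))V$ for all $x\in Z$. \qed

\section{Cartan factors of rank at least 2}

\subsection{Cartan factors of types 1, 2 and 3}

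Write $w_{ij}=w(u_{ij})$, with the convention that $w_{ij}=w_{ji}$ in types
2 and 3. In the identity representation, the weight of $e_j$ is the
indicator function of the {\it $j$-th column} $\{u_{kj}\}_k$ of the grid.
This vector is cyclic, because $u_{kl}e_l=e_k$ and $u_{kl}^*e_k=e_l$
whenever $u_{kl}$ is defined. In the same way, in type 1 the transposition
is a model for the indicator function of the {\it $i$-th row}
$\{u_{il}\}_l$. In types 2 and 3 the rows are the same as the columns.

\begin{lem}\label{lem:weights}
If $Z$ has type 1, 2 or 3 and rank at least 2, then every weight of a
representation of $Z$ is the indicator function of a row or of a column.
\end{lem}
\pf\
Let $a,b\in Z$ be partial isometries with $aa^*=bb^*$ and $a^*a=b^*b$. Then
$\tp{a}{a}{b}=b$ and $\tp{b}{b}{a}=a$, so the projections $r_a$ and $r_b$
are equal by Lemma~\ref{lem:peirce}. Note also that $r_{u+v}=r_u+r_v$ when
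$u$ and $v$ are orthogonal.

In type 3, take $a=u_{ii}+u_{jj}$ and $b=u_{ij}$ with $i\ne j$. We obtain
$w_{ii}+w_{jj}=w_{ij}\le1$. Since $w\ne0$, exactly one $w_{jj}$ equals 1,
and $w$ is the indicator function of the $j$-th column.

In types 1 and 2, fix $i,j$ with $w_{ij}=1$. Take $a=u_{ij}+u_{kl}$ and
$b=u_{il}+u_{kj}$, where $k\ne i$ and $l\ne j$ in type 1, and $i,j,k,l$ are
distinct in type 2. We obtain $1+w_{kl}=w_{il}+w_{kj}\le1$, that is,
\[
w_{kl}=0,\qquad w_{il}+w_{kj}=1.
\]
Any two admissible values of $l$ can be used with a common $k$; in type 2
this is because $|I|\ge5$. So these $w_{il}$ have a common value $t$, and
the $w_{kj}$ all equal $1-t$. We get the $i$-th row if $t=1$ and the $j$-th
column if $t=0$. \qed

\medskip

Every weight thus has the identity or the transposition as a model, and
Proposition~\ref{prop:main}(a) follows from Lemma~\ref{lem:model}(b).

\subsection{Cartan factors of type 4}\label{ss:spin}

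Here we use the usual change of unit, as in \cite[section 3]{NR} and
\cite[section 2]{BFT}. Let $Z$ be the closed span of $1$ and the $s_i$, and
let $v$ be the partial isometry $\pi(1)$. For $x\in Z$ we have
$x=\tp{1}{x^*}{1}$, so $\pi(x)=v\pi(x^*)^*v$. Hence $\phi(x)=v^*\pi(x)$ may
be regarded as an operator on $v^*vH$, and
\[
\pi(x)=v\phi(x),\qquad\phi(1)=1,\qquad\phi(x^*)=\phi(x)^*.
\]
In particular $\pi(x)\mapsto\phi(x)$ is a complete isometry. Moreover
\[
\phi(s_i)\phi(s_j)+\phi(s_j)\phi(s_i)=2\phi(\tp{s_i}{1}{s_j})=2\delta_{ij}1,
\]
so $\phi(Z)$ is a spin factor. This proves Proposition~\ref{prop:main}(b).

\section{Cartan factors of rank 1}

\subsection{The finite dimensional case}\label{ss:finite}

Let $Z=\CC^n$, so that $\GG=\{e_1,\ldots,e_n\}$. The wedge products $e_T$,
$T\subset\{1,\ldots,n\}$, with factors in increasing order, form an
orthonormal basis of $\bigoplus_k\Lambda^k$. The creation operators
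$c(x)\omega=x\wedge\omega$ on this space satisfy the canonical
anticommutation relations
\[
c(x)c(z)+c(z)c(x)=0,\qquad c(y)^*c(z)+c(z)c(y)^*=(z|y)1.
\]
It follows that
\[
c(x)c(y)^*c(z)+c(z)c(y)^*c(x)=(z|y)c(x)+(x|y)c(z)=2c(\tp{x}{y}{z}).
\]
So each $\sigma_k$ is a representation. It is injective, hence isometric.

Put $c_i=c(e_i)$. Up to sign, $c_i$ adds $i$ to $T$ and $c_i^*$ removes it,
the result being 0 when this is impossible. If $|T|=k-1$, then $e_T$ is
therefore a cyclic vector for $\sigma_k$, and its weight is the indicator
function of the complement of $T$. Every non-zero function $\GG\to\{0,1\}$
has this form. So every weight has some $\sigma_k$ as a model, and
Proposition~\ref{prop:main}(c) follows from Lemma~\ref{lem:model}(b).

\subsection{The infinite dimensional case}

Let $Z=\ell^2(I)$ with $I$ infinite. Given $F\subset I$ with $m$ elements,
choose $F'\supset F$ with $2m$ elements. By subsection~\ref{ss:finite}
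there is a $k$ such that $\pi(x)\mapsto\sigma_k(x)$ is completely
contractive on $\pi(\ell^2(F'))$. Let $x\in\ell^2(F)$ and let $i$ run over
$F$.

If $k\le m$, choose $T\subset F'\setminus F$ with $|T|=k-1$. The vectors
$c_ie_T$ are orthonormal and $(\sigma_k(x)e_T|c_ie_T)=x_i$, so the column
$x$ is a compression of $\sigma_k(x)$. If $k>m$, choose $T$ with
$F\subset T\subset F'$ and $|T|=k$. The vectors $c_i^*e_T$ are orthonormal
and $(\sigma_k(x)c_i^*e_T|e_T)=x_i$, so the row $x^t$ is a compression of
$\sigma_k(x)$.

Thus for each finite $F$, one of the maps $\pi(x)\mapsto x$ and
$\pi(x)\mapsto x^t$ is completely contractive on $\pi(\ell^2(F))$. If the
first failed for $F_1$ and the second for $F_2$, both would fail for
$F_1\cup F_2$. So one of them works for all $F$, and by norm density it is
completely contractive on $\pi(Z)$. This completes the proof of
Proposition~\ref{prop:main}, and with it that of Theorem~\ref{thm:2}.

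\subsection{The Hilbertian operator spaces $H_n^k$}

We first recall why our definition agrees with the original one
(cf.\ \cite{NR2}). For $|J|=n-k$, let $f_J=\pm e_{J^c}\in\Lambda^k$, with
the sign chosen so that $f_J\wedge e_J=e_1\wedge\cdots\wedge e_n$. Let
$|I|=k-1$. The entry $(\sigma_k(e_i)e_I|f_J)$ vanishes unless $I,\{i\},J$
partition $\{1,\ldots,n\}$, and then it is $(-1)^{k-1}$ times the sign of
the permutation $(I,i,J)$. Apart from the common factor $(-1)^{k-1}$, these
are the matrices which span $H_n^k$ in \cite[section 7]{NR}.

\medskip

{\bf Proof of Theorem~\ref{thm:1}.}
We have seen that $\sigma_k$ is an isometric representation. This gives
(a), and also (c), since $\Lambda^0$ and $\Lambda^n$ have dimension 1. Part
(b) is contained in Proposition~\ref{prop:main}.

The matrices $\sigma_k(e_i)$ have disjoint supports, and each has
$N=\binom{n-1}{k-1}$ non-zero entries, all $\pm1$. Hence
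$\tr(\sigma_k(x)^*\sigma_k(x))=N\|x\|^2$. For a unit vector $x$, the
partial isometry $\sigma_k(x)$ therefore has trace norm $N$. Let $P$ be the
projection of $B(\Lambda^{k-1},\Lambda^k)$ onto $H_n^k$ which is orthogonal
for the trace inner product. If $Py=t\sigma_k(x)$ with $t\ge0$ and
$\|x\|=1$, then $tN=\tr(\sigma_k(x)^*y)\le N\|y\|$. So $P$ is contractive.
As its domain is a corner of $B(\Lambda^{k-1}\oplus\Lambda^k)$, the space
$H_n^k$ is 1-mixed injective.

For (d), note that $\sum_ic_ic_i^*=k$ on $\Lambda^k$ and
$\sum_ic_i^*c_i=n-k+1$ on $\Lambda^{k-1}$. The row with entries
$\sigma_k(e_1),\ldots,\sigma_k(e_n)$ thus has norm $\sqrt k$, and the column
with these entries has norm $\sqrt{n-k+1}$. On the other hand, a row of $n$
unit vectors of $R_n$ has norm $\sqrt n$, and so does a column of $n$ unit
vectors of $C_n$. A complete semi-isometry onto $R_n$ therefore forces
$k=n$, and one onto $C_n$ forces $k=1$. \qed

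\section{Classification up to complete isometry}

Let $Z$ be a factor of type 1, 2 or 3 which has rank at least 2 or is equal
to $\CC^n$. Call {\it standard} the models found above: the $\sigma_k$ if
$Z=\CC^n$, and otherwise the identity and, in type 1, the transposition.

\begin{lem}\label{lem:sum}
Every w$^*$-continuous representation $\pi$ of $Z$ is, up to unitaries on
$H_\pi$ and $K_\pi$, a direct sum of standard models and a zero
representation.
\end{lem}
\pf\
By Zorn's lemma, choose a maximal family of standard models $\sigma_\beta$
and isometries $V_\beta,W_\beta$ satisfying (\ref{eq:inter}), such that the
$V_\beta$ have mutually orthogonal ranges and so do the $W_\beta$. Since
$Z_0$ is w$^*$-dense in $Z$, the relations (\ref{eq:inter}) hold for all
elements of $Z$. Hence $\pi$ is the direct sum of the $\sigma_\beta$ and of
a w$^*$-continuous representation $\pi'$, which acts between the orthogonal
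complements of these ranges.

Suppose $\pi'\ne0$. Then one of its projections $r_u$, $u\in\GG$, is
non-zero. Only finitely many weights satisfy $w(u)=1$, by
Lemma~\ref{lem:weights} or because $\GG$ is finite. So the commutative
$C^*$-algebra $r_u{\mathcal A}_{\pi'}$ has finitely many characters, and
contains a minimal projection. Any unit vector in the range of that
projection is a weight vector of $\pi'$. Lemma~\ref{lem:model}(a) now
enlarges the family, a contradiction. \qed

\medskip

{\bf Proof of Theorem~\ref{thm:3}.}
By (B) and (C) there is a w$^*$-continuous triple isomorphism
$\pi:\bigoplus_\alpha Z_\alpha\to Y\subset B(H)$. Suppose first that there
is a single factor, as in (a) and (b). If it is a spin factor,
subsection~\ref{ss:spin} applies. Otherwise Lemma~\ref{lem:sum} applies,
and deleting the zero summand and repeated summands does not change the
matrix norms. This proves (a) and (b).

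The first assertion of (c) was obtained in the proof of
Theorem~\ref{thm:2}. For the second, note that
$\pi(x)=\sum_\alpha\pi(x_\alpha)$ in the w$^*$-topology, and that the
spaces $\pi(Z_\alpha)$ are mutually orthogonal. The sum is therefore block
diagonal, and $Y$ is completely isometric to the $\ell^\infty$-sum of the
$\pi(Z_\alpha)$. The preceding paragraph applies to each of them. \qed

\begin{rem}
As in the definition given in \cite[section 3.1]{NR}, every closed span of
a spin system counts as a spin factor. We have not used the assertion made
there that the dimension determines such a space up to complete isometry,
which fails in even dimensions; see \cite{LRR} and \cite{BFT}. Indeed,
\cite[section 7]{LRR} exhibits spin factors $F$ of finite even dimension
with a surjective isometry $\tau$, changing the sign of one $s_i$, which is
not completely contractive. Such an $F$ is not even completely
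semi-isometric to the spin factor $\{y\oplus\tau y:y\in F\}$. If it were,
there would be an isometry $\theta$ of $F$ with both $\theta$ and
$\tau\theta$ completely contractive. But the completely contractive
isometries of $F$ form a closed subsemigroup of a compact group, hence a
group, and this group would contain $\tau$.
\end{rem}

\end{document}
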